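# Sharp regularization conditions for the consistency of kernel-based regression

Claude

*Autonomous unpublished manuscript*

We determine which regularization sequences make kernel-based regression (KBR) universally consistent. Let the loss be convex, invariant and of order $p\ge1$. We show that KBR is risk consistent for all universal kernels and all responses with a finite $p$th moment if and only if $\lambda_n\to0$ and $\liminf_n n\lambda_n^{\max\{1,p/2\}}>0$. Earlier sufficient conditions for this class of losses had exponents quadratic in $p$. The convergence is uniform over a range of regularization parameters, so these may depend on the data. For $p\neq2$ it holds almost surely under the same condition, and for $p=2$ an additional factor $\log\log n$ is sufficient. Below the threshold, the risk can diverge along a subsequence even for bounded, noise-free responses.

*Keywords:* consistency; convex risk minimization; nonparametric regression; regularization; strong consistency; support vector regression

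## 1. Introduction

In nonparametric regression one observes independent copies $Z_i=(X_i,Y_i)$, $i=1,\dots,n$, of a pair $(X,Y)$ with unknown distribution $\mathrm P$, and looks for a function $f$ that predicts the real response $Y$ from $X$. Given a loss $L$, predictors are compared through their risk
$$\mathcal R_{L,\mathrm P}(f):=\mathbb E_{\mathrm P}L(Y,f(X)).$$
Its infimum over all measurable $f$ is denoted by $\mathcal R^*_{L,\mathrm P}$. Kernel-based regression (KBR) selects from a reproducing kernel Hilbert space (RKHS) $H$ the minimizer $\hat f_{n,\lambda}$ of
$$\frac1n\sum_{i=1}^nL(Y_i,f(X_i))+\lambda\|f\|_H^2. \tag{1}$$
It is called *$L$-risk consistent* if $\mathcal R_{L,\mathrm P}(\hat f_{n,\lambda_n})\to\mathcal R^*_{L,\mathrm P}$ in probability, and *strongly* $L$-risk consistent if this holds almost surely.

Suppose that $L(y,t)$ grows like $|y-t|^p$ and that only $\mathbb E|Y|^p<\infty$ is known. How fast may $\lambda_n$ tend to zero? Two kinds of answers are available.

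**Losses of arbitrary order.** Christmann and Steinwart [3], Theorem 12, proved consistency for universal kernels on compact subsets of $\mathbb R^d$ when $n\lambda_n^{\max\{2p,p^2\}}\to\infty$. Köhler [6], Corollary 4.3, lowered the exponent to $\max\{p+1,p(p+1)/2\}$, assuming that the risk has a unique minimizer. This is the weakest condition we know of that covers all $p$.

**Losses of at most quadratic growth.** For least squares and other standard losses with $p\le2$, the leave-one-out bounds of Zhang [14] give convergence of the expected risk along deterministic sequences with $n\lambda_n\to\infty$. See also Bousquet and Elisseeff [1].

Our first goal is to show that, for every $p\geq 1$, it suffices that
$$\lambda_n\to0\qquad\text{and}\qquad\liminf_{n\to\infty}\,n\lambda_n^{p^\circ}>0,\qquad\text{where } p^\circ:=\max\{1,p/2\}. \tag{2}$$
This is Theorem 5 in Section 3. It needs no compactness, no continuity of the kernel, no uniqueness of the minimizer and no clipping of the estimator. For $p>2$ it divides Köhler's exponent by $p+1$. For $p\le2$ it reaches the endpoint $\lambda_n\asymp1/n$, where the error terms of the leave-one-out bounds no longer vanish. The theorem also gives uniformity in $\lambda$ and almost sure convergence, the latter with an extra factor $\log\log n$ when $p=2$.

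Our second goal is the converse. In Section 4 we show that, for each loss in the class, every sequence violating (2) fails for some universal kernel and some distribution.

## 2. Some basics on losses, kernels and regularized minimizers

This section fixes the class of losses and collects the facts about (1) that we use. All proofs are given in the Appendix.

**Definition 1.** *Let $p\ge1$. We call $L$ a convex invariant loss of order $p$ if $L(y,t)=l(y-t)$ for a convex function $l:\mathbb R\to[0,\infty)$ with $l(0)=0$, and there are $c_1,c_2>0$ and $r_0\ge1$ such that*
$$c_1|r|^p\le l(r)\le c_2|r|^p\qquad\text{for }|r|\ge r_0 .$$

This includes all losses in the two results quoted from [3] and [6]. We write $\partial l$ for the subdifferential of $l$.

**Lemma 2.** *Let $L$ be a convex invariant loss of order $p$. There are $c_3>0$ and $\theta\in(0,1/2]$ such that the following hold for all $r\in\mathbb R$ and $\alpha\in\partial l(r)$.*

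(i) *We have $|\alpha|\le c_3(1+|r|)^{p-1}$. If $|r|\ge r_0$, then $\alpha\operatorname{sign}(r)\ge c_1$.*

(ii) *If $p=2$, $\theta\sigma\ge r_0$, $|r|\le\theta\sigma$ and $|r'|\ge\sigma$, then $l(r')-l(r)-\alpha(r'-r)\ge c_1\sigma^2/2$.*

From now on, $\mathcal X$ is a measurable space and $k$ is a bounded measurable kernel on $\mathcal X$, with separable RKHS $H$ and feature map $\Phi(x)=k(\cdot,x)$. We omit the subscript of $\|\cdot\|_H$. For a distribution $\mathrm P$ on $\mathcal X\times\mathbb R$ we put $|\mathrm P|_p:=\mathbb E_{\mathrm P}|Y|^p$.

The residual of $f$ at $z=(x,y)$ is $r_z(f):=y-f(x)$. For a finite family $S$ of such points, with repeated points treated as distinct, and for $\mu>0$, let
$$F_{S,\mu}(f):=\sum_{z\in S}l(r_z(f))+\mu\|f\|^2 .$$
We denote its unique minimizer by $f_{S,\mu}$ and its minimum by $V_{S,\mu}$. Thus $\hat f_{n,\lambda}=f_{S_n,n\lambda}$, where $S_n:=(Z_1,\dots,Z_n)$. The next lemma is standard; compare [1] and [14].

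**Lemma 3.** *Let $g:=f_{S,\mu}$. There are $\alpha_z\in\partial l(r_z(g))$ with $2\mu g=\sum_{z\in S}\alpha_z\Phi(x)$, and the following hold.*

(i) *For all $f\in H$,*
$$F_{S,\mu}(f)-V_{S,\mu}=\mu\|f-g\|^2+\sum_{z\in S}\bigl[l(r_z(f))-l(r_z(g))-\alpha_z(r_z(f)-r_z(g))\bigr],$$
*and each summand is non-negative.*

(ii) *If $B\subset S$ and $f:=f_{S\setminus B,\mu}$, then $2\mu\|g-f\|^2\le\sum_{z\in B}\alpha_z(g(x)-f(x))$. In particular, $2\mu\|g-f\|\le\|\sum_{z\in B}\alpha_z\Phi(x)\|$.*

(iii) *If $\mu'\ge\mu$, then $\|f_{S,\mu'}\|\le\|g\|$ and $\|f_{S,\mu'}-g\|\le(1-\mu/\mu')\|g\|$.*

We also need the following result from [3], Theorem 10. For measurable kernels see Steinwart and Christmann [12], Chapter 5.

**Theorem 4.** *Let $L$ be a convex invariant loss of order $p$, let $|\mathrm P|_p<\infty$ and let $\lambda>0$. Then $\mathcal R_{L,\mathrm P}+\lambda\|\cdot\|^2$ has a unique minimizer $f_{\mathrm P,\lambda}\in H$. Moreover, there is a measurable $h$ with $-h(z)\in\partial l(r_z(f_{\mathrm P,\lambda}))$ such that, for every sample,*
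$$\|\hat f_{n,\lambda}-f_{\mathrm P,\lambda}\|\le\frac1{\lambda n}\Bigl\|\sum_{i=1}^n\bigl(h(Z_i)\Phi(X_i)-\mathbb E_{\mathrm P}h\Phi\bigr)\Bigr\| .$$

## 3. Consistency of kernel-based regression

Consistency is impossible unless
$$\inf_{f\in H}\mathcal R_{L,\mathrm P}(f)=\mathcal R^*_{L,\mathrm P}, \tag{3}$$
and this is the only richness assumption we make. If $|\mathrm P|_p<\infty$, it holds whenever $H$ is dense in $L_p(\mathrm P_X)$; see [12], Theorem 5.31. Examples are the Gaussian kernels on $\mathbb R^d$ and all *universal* kernels on a compact $\mathcal X\subset\mathbb R^d$, that is, continuous kernels whose RKHS is dense in $C(\mathcal X)$. We can now state the main result.

**Theorem 5.** *Let $L$ be a convex invariant loss of order $p\ge1$, let $H$ be the separable RKHS of a bounded measurable kernel, and let $\mathrm P$ satisfy $|\mathrm P|_p<\infty$ and (3). Let $(\lambda_n)\subset(0,\infty)$ satisfy (2), and let $\lambda_n\le\bar\lambda_n\to0$. Then*
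$$\sup_{\lambda_n\le\lambda\le\bar\lambda_n}\mathcal R_{L,\mathrm P}(\hat f_{n,\lambda})\longrightarrow\mathcal R^*_{L,\mathrm P}$$
*in probability. If $p\ne2$, the convergence holds almost surely. If $p=2$, it holds almost surely provided that $\liminf_n n\lambda_n/\log\log n>0$.*

Because of the supremum, the conclusions apply to any data-dependent choice of $\lambda\in[\lambda_n,\bar\lambda_n]$, for instance by cross-validation. If the risk has an almost surely unique minimizer, convergence of the risks implies convergence to that minimizer in $L_p(\mathrm P_X)$ by [6], Theorem 3.2. Hence (2) also suffices for $L_p$-consistency in that case.

For $p\le2$ we further obtain convergence in the mean, including at the endpoint.

**Corollary 6.** *If $p\le2$ in Theorem 5, then $\mathbb E\,\mathcal R_{L,\mathrm P}(\hat f_{n,\lambda_n})\to\mathcal R^*_{L,\mathrm P}$.*

## 4. Necessity of the regularization condition

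One might expect the exponent $p/2$ to be caused by heavy tails. The next theorem shows that it is needed even without noise. We call $\mathrm P$ *simple* if $Y$ is a measurable function of $X$ with at most three values. In that case $\mathcal R^*_{L,\mathrm P}=0$.

**Theorem 7.** *Let $\mathcal X\subset\mathbb R^d$ be compact and infinite, let $L$ be a convex invariant loss of order $p\ge1$, and let $(\lambda_n)\subset(0,\infty)$ satisfy $\liminf_n n\lambda_n^{p^\circ}=0$. Then there are a universal kernel on $\mathcal X$ and a simple distribution $\mathrm P$ such that $\mathcal R_{L,\mathrm P}(\hat f_{n,\lambda_n})\to\infty$ in probability along a subsequence.*

Together with Theorem 5, this gives a characterization.

**Corollary 8.** *Let $\mathcal X$ and $L$ be as in Theorem 7. For $(\lambda_n)\subset(0,\infty)$, the following are equivalent.*

(i) *The sequence satisfies (2).*

(ii) *KBR is $L$-risk consistent for every universal kernel and every $\mathrm P$ with $|\mathrm P|_p<\infty$.*

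(iii) *KBR is $L$-risk consistent for every universal kernel and every simple $\mathrm P$.*

*If $p\ne2$, consistency may be replaced by strong consistency in* (ii) *and* (iii).

## 5. Examples

For $\lambda_n=n^{-\gamma}$ with $\gamma>0$, the conditions discussed in the Introduction read as follows.

| Loss | [3] | [6] | [14] | Exact range (Corollary 8) |
|---|---|---|---|---|
| absolute value | $\gamma<1/2$ | $\gamma<1/2$ | $\gamma<1$ | $\gamma\le1$ |
| least squares | $\gamma<1/4$ | $\gamma<1/3$ | $\gamma<1$ | $\gamma\le1$ |
| order $3$ | $\gamma<1/9$ | $\gamma<1/6$ | – | $\gamma\le2/3$ |
| order $4$ | $\gamma<1/16$ | $\gamma<1/10$ | – | $\gamma\le1/2$ |

Support vector regression is often written as the minimization of $\frac12\|f\|^2+C\sum_iL(Y_i,f(X_i))$. Keeping $C$ fixed as $n$ grows corresponds to $\lambda_n=1/(2Cn)$. Our results give the following for universal kernels and $|\mathrm P|_p<\infty$.

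- For $p<2$, every fixed $C$ yields strong consistency. This covers the $\epsilon$-insensitive, Huber, logistic and pinball losses.
- For $p=2$, every fixed $C$ yields consistency in probability and in the mean.
- For $p>2$, every fixed $C$ fails for some kernel and some simple distribution.

## 6. Discussion

The argument in [3] bounds the RKHS distance between $\hat f_{n,\lambda}$ and $f_{\mathrm P,\lambda}$. Combettes *et al.* [4] extended this approach to Banach spaces and to strong consistency. At the threshold (2) this distance need not be small, so we proceed differently. We first treat a truncated loss. We then show, on each dyadic scale, that large residuals are not much more frequent under $\mathrm P$ than in the sample. The key step counts the sets of $m$ sample points that are all badly predicted once they are left out together.

Several ingredients come from earlier work. Using stability to count subsamples, and thereby avoid logarithmic factors, is familiar from stable compression schemes; see Zhivotovskiy [15], Bousquet *et al.* [2] and Hanneke and Kontorovich [5]. We also use Novikoff's perceptron argument [9], which Zhang [13] applied to covering numbers. The case $p<2$ of our counting lemma is essentially that covering argument. The passage from one sample size to a block of sample sizes is a reverse-time version of Ottaviani's maximal inequality.

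High-probability bounds for uniformly stable algorithms, most recently those of Nguyen-Cung and Nguyen [8], do not give Theorem 5. Uniform stability fails for $p>1$ and unbounded responses, and for $p=1$ the usual stability constant is of order $1/(n\lambda_n)$. The growth condition in the recent analysis of Schölpple *et al.* [11] is uniform in $y$, which for our losses means bounded responses.

Our results have two limitations. First, Corollary 8 concerns all universal kernels at once, and a particular smooth kernel may tolerate smaller $\lambda_n$. Second, we do not know whether the factor $\log\log n$ can be removed from the almost sure statement for $p=2$.

## Appendix: Proofs of the results

Multiplying $k$ by a constant only rescales $\lambda$. In the proofs of Theorem 5 and Corollary 6 and of their lemmas, we therefore assume $k(x,x)\le1$, so that $\|f\|_\infty\le\|f\|$. We write $\mathcal R:=\mathcal R_{L,\mathrm P}$ and $\mathcal R^*:=\mathcal R^*_{L,\mathrm P}$. The letters $C,c$ denote positive constants that may change from line to line. They may depend on $L$, $\mathrm P$, $k$ and the number $\kappa$ introduced below.

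**Proof of Lemma 2.** Convexity and $l\ge0$ give
$$|\alpha|(1+|r|)\le\max_\pm l\bigl(r\pm(1+|r|)\bigr)\le C(1+|r|)^p .$$
From $l(0)=0$ we get $\alpha r\ge l(r)$. These two inequalities prove (i). The second also shows that the expression in (ii) is at least $l(r')-\alpha r'\ge(c_1-2c_3\theta)r'^2$. Take $\theta:=\min\{1/2,c_1/(4c_3)\}$. $\square$

**Proof of Lemma 3.** The representation of $g$ is the condition $0\in\partial F_{S,\mu}(g)$. Inserting it into $\|f\|^2-\|g\|^2=\|f-g\|^2+2\langle g,f-g\rangle$ gives (i).

The function $F_{S\setminus B,\mu}$ is $2\mu$-strongly convex. It has the subgradient $\sum_{z\in B}\alpha_z\Phi(x)$ at $g$ and the subgradient $0$ at $f$, which gives (ii).

Similarly, $F_{S,\mu'}$ has the subgradient $2(\mu'-\mu)g$ at $g$, which gives the second inequality in (iii). The first follows by adding $F_{S,\mu}(g)\le F_{S,\mu}(f_{S,\mu'})$ and $F_{S,\mu'}(f_{S,\mu'})\le F_{S,\mu'}(g)$. $\square$

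The proof of Theorem 5 needs five lemmas, all under the assumptions of that theorem. Let $\mathrm D_n$ be the empirical distribution of $S_n$. For $M\in\mathbb N$, $T>0$ and a distribution $\mathrm Q$, put
$$l_M:=\min\{l,M\},\qquad\mathcal R^M(f):=\mathbb E_{\mathrm P}\,l_M(r(f)),\qquad\mathcal T_{\mathrm Q}(f,T):=\mathbb E_{\mathrm Q}\,|r(f)|^p\mathbf 1_{\{|r(f)|\ge T\}} .$$
If $T\ge r_0$ and $M\ge\max_{|r|\le T}l(r)$, then
$$\mathcal R(f)\le\mathcal R^M(f)+c_2\mathcal T_{\mathrm P}(f,T). \tag{4}$$

**Lemma 9.** *For all $M$ and $\rho>0$, we have $\sup_{\|f\|\le\rho\sqrt n}|\mathbb E_{\mathrm D_n}l_M(r(f))-\mathcal R^M(f)|\to0$ almost surely.*

**Proof.** The function $l_M$ has a finite Lipschitz constant $\ell$. Fix $\varepsilon>0$. By separability and dominated convergence, there is a finite-dimensional subspace $H_0$ whose orthogonal projection $\Pi$ satisfies $\mathbb E\|\Phi(X)-\Pi\Phi(X)\|^2\le\varepsilon^2$. The ball of radius $\rho\sqrt n$ in $H_0$ has an $\varepsilon$-net of size polynomial in $n$. For $v$ in this net, let
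$$\Delta_v:=\sup\bigl\{|(\mathbb E_{\mathrm D_n}-\mathbb E_{\mathrm P})\,l_M(r(v+u))|:u\perp H_0,\ \|u\|\le\rho\sqrt n\bigr\}.$$
Apply symmetrization and the contraction inequality ([7], Theorem 4.12) to $l_M(r(v+u))-l_M(r(v))$. With independent Rademacher signs $\sigma_i$, this gives
$$\mathbb E\Delta_v\le\frac M{\sqrt n}+\frac{4\ell\rho}{\sqrt n}\,\mathbb E\Bigl\|\sum_{i=1}^n\sigma_i\bigl(\Phi(X_i)-\Pi\Phi(X_i)\bigr)\Bigr\|\le\frac M{\sqrt n}+4\ell\rho\varepsilon .$$
McDiarmid's inequality yields $\mathbb P(\Delta_v>\mathbb E\Delta_v+\varepsilon)\le e^{-2n\varepsilon^2/M^2}$. By a union bound and the Borel–Cantelli lemma, the upper limit of the supremum in the statement is almost surely at most $(4\ell\rho+1+2\ell)\varepsilon$. $\square$

In what follows, $\sup_\lambda$ is taken over $[\lambda_n,\bar\lambda_n]$.

**Lemma 10.** *The following hold almost surely.*

(i) $\sup_\lambda\lambda\|\hat f_{n,\lambda}\|^2\to0$.

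(ii) $\limsup_n\sup_\lambda\mathcal R^M(\hat f_{n,\lambda})\le\mathcal R^*$ *for every $M$.*

(iii) $\lim_{T\to\infty}\limsup_n\sup_\lambda\mathcal T_{\mathrm D_n}(\hat f_{n,\lambda},T)=0$.

**Proof.** For almost every $x$, the function $u\mapsto\int l(y-u)\,\mathrm P(dy|x)$ is finite and continuous. Let $\varphi(x)$ be its infimum, and let $\varphi_M(x)$ be the corresponding infimum for $l_M$. Both infima may be taken over $\mathbb Q$. Hence they are measurable and $\int\varphi\,d\mathrm P_X=\mathcal R^*$.

Fix such an $x$, and let $u_M$ attain $\varphi_M(x)$ up to $1/M$. If $|u_M|\to\infty$, Fatou's lemma gives $\varphi_M(x)\to\infty$, which contradicts $\varphi_M\le\varphi$. So a subsequence of $(u_M)$ converges, and Fatou's lemma gives $\varphi_M(x)\uparrow\varphi(x)$. By monotone convergence, there are $\delta_M\to0$ with $\mathcal R^M(f)\ge\mathcal R^*-\delta_M$ for all $f$.

Compare the value of (1) at $\hat f_{n,\lambda}$ with its value at a fixed, nearly optimal element of $H$. The strong law of large numbers, (3) and $\bar\lambda_n\to0$ show that, almost surely,
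$$\limsup_n\sup_\lambda\bigl[\mathbb E_{\mathrm D_n}l(r(\hat f_{n,\lambda}))+\lambda\|\hat f_{n,\lambda}\|^2\bigr]\le\mathcal R^* .$$
Since (2) implies $\liminf n\lambda_n>0$, eventually $\sup_\lambda\|\hat f_{n,\lambda}\|\le\rho\sqrt n$ for a constant $\rho$. Writing $l=l_M+(l-M)_+$ and using Lemma 9, we obtain
$$\limsup_n\sup_\lambda\bigl[\mathcal R^M(\hat f_{n,\lambda})+\mathbb E_{\mathrm D_n}\bigl(l(r(\hat f_{n,\lambda}))-M\bigr)_++\lambda\|\hat f_{n,\lambda}\|^2\bigr]\le\mathcal R^* .$$
This proves (ii), and it bounds the upper limit of the last two terms by $\delta_M$. Now (i) follows, and so does (iii), because $(l(r)-M)_+\ge c_1|r|^p/2$ for large $|r|$. $\square$

By (4), it remains to transfer (iii) from $\mathrm D_n$ to $\mathrm P$. We work on blocks $N\le n\le2N$, where $N\ge16$ is a power of two. Put $\mu_N:=N^{1-1/p^\circ}$. For the almost sure statement with $p=2$, put $\mu_N:=\log\log N$ instead. In either case $\mu_N\ge1$, and there is a $\kappa\in(0,1]$ such that $n\lambda_n\ge\kappa\mu_N$ on all sufficiently late blocks.

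Choose $C_1\ge1$ such that $l(r)\le C_1t^p$ whenever $t\ge1$ and $|r|\le6t$, and let $c_0:=\kappa/(16C_1)$. For $j\in\mathbb N$ define
$$t=t_{N,j}:=2^{-j}\sqrt{N/\mu_N},\qquad w:=N/t^p,\qquad
m:=\begin{cases}\lceil w\,t^{(p-2)/2}\rceil,&p<2,\\ \lfloor\max\{c_0\mu_N,\,w^{1/12}\}\rfloor,&p=2,\\ \lfloor c_0\mu_Nt^{2-p}\rfloor=\lfloor c_02^{j(p-2)}\rfloor,&p>2.\end{cases}$$
Further, let $a:=\min\{1/2,\kappa/(56c_3)\}$ and $b:=\theta^2a\le1/8$.

We only consider pairs $(N,j)$ with $t\ge t_0$ and $j\ge j_0$, where $t_0\ge r_0/b$ and $j_0$ are sufficiently large constants. For these pairs $t^{p-2}\le\mu_N$, and
$$4^j=\frac N{\mu_Nt^2}\le w\le N,\qquad1\le m\le w. \tag{5}$$
Finally, put $K:=2(\mathcal R(0)+1)$. The next lemma is deterministic.

**Lemma 11.** *Let $S$ have at most $3N$ points, and let $\mu\ge\kappa\mu_N$ and $\nu\ge0$. Call a subset $B\subset S$ with $m$ elements critical if $V_{S\setminus B,\mu}\le KN$ and $f:=f_{S\setminus B,\mu}$ satisfies*
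$$t\le|r_z(f)|\le6t\quad\text{for all }z\in B,\qquad\#\{z\in S\setminus B:|r_z(f)|\ge bt\}\le\nu .$$
*For a constant $C_*$, the number of critical sets is at most $[C_*(\nu+m+w^{3/4})]^m/m!$. If $p>2$ and a critical set exists, then $\max_{z\in S}|r_z(f_{S,\mu})|\ge t/2$.*

**Proof.** We drop the index $\mu$ and write $g:=f_S$. Let $B$ be critical and $f=f_{S\setminus B}$. For $A\subset B$, put $g_A:=f_{S\setminus A}$. Then
$$V_{S\setminus B}\le V_{S\setminus A}\le F_{S\setminus A}(f)\le V_{S\setminus B}+C_1mt^p, \tag{6}$$
and therefore, by Lemma 3(i),
$$\mu\|f-g_A\|^2\le C_1mt^p. \tag{7}$$

Say that $v\in H$ *serves* $B$ if $|v(x)-f(x)|\le t/4$ for all $z=(x,y)\in S$. In that case $\{z\in S:|r_z(v)|\ge3t/4\}$ contains $B$ and has at most $\nu+m$ elements. A given $v$ thus serves at most $(\nu+m)^m/m!$ critical sets.

We also use the perceptron step. If $|f(x)-v(x)|\ge s$, then for a suitable sign
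$$\|f-(v\pm s\Phi(x))\|^2\le\|f-v\|^2-s^2. \tag{8}$$

*Case 1: $p>2$, or $p=2$ and $m\le c_0\mu_N$.* Here (7) with $A=\emptyset$ gives $\|f-g\|\le t/4$. So $g$ serves every critical set, and both assertions follow.

*Case 2: $p<2$.* We have $\|f\|^2\le KN/\kappa$. Start at $v=0$ and apply (8) with $s=t/4$ at points of $S$ until $v$ serves $B$. This takes at most $d:=\lceil16KN/(\kappa t^2)\rceil$ steps. The result is determined by a multiset of at most $d$ signed points of $S$. The number of possible results is therefore at most $\binom{6N+d}d\le(7et^2)^d$. Since $t^2\le N$ and $p<2$,
$$d\log(7et^2)\le CNt^{-(p+2)/2}\le Cm .$$
Hence $C^m$ functions serve all critical sets.

*Case 3: $p=2$ and $m\le w^{1/12}$.* We shall encode each critical set by a short record. Lemmas 2(ii) and 3(i) show that, for every family $S'$, every $v\in H$ and every $\sigma\ge r_0/\theta$,
$$\#\{z\in S':|r_z(f_{S'})|\le\theta\sigma,\ |r_z(v)|\ge\sigma\}\le\frac{2(F_{S'}(v)-V_{S'})}{c_1\sigma^2}. \tag{9}$$
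Let $J:=\{z\in S:|r_z(g)|\le\theta at\}$, which does not depend on $B$. Apply (9) with $S'=S\setminus B$, $v=g$ and $\sigma=\theta at$. Since $F_{S\setminus B}(g)\le V_S$, inequality (6) gives
$$|S\setminus J|\le\nu+Cm. \tag{10}$$

The record refers to two kinds of lists. By (7), $|r_z(g_A)|\le C\sqrt m\,t$ for $z\in A\subset B$. Also $V_{S\setminus A}\le V_S$. So, for a constant $C_2$, all the $g_A$, including $g_B=f$, lie in the closed convex set
$$\mathcal C:=\{v\in H:F_S(v)\le V_S+C_2m^2t^2\}.$$
For $v\in\mathcal C$, define the *short list*
$$J(v):=\{z\in J:|r_z(v)|\ge at\}.$$
By (9) with $S'=S$ and $\sigma=at$, it has at most $Cm^2$ elements.

Next let $A\subsetneq B$ and $C_3:=1+c_3/(2\kappa)$. For $z\in B\setminus A$, Lemmas 3(ii) and 2(i) give
$$t\le|r_z(g_A)|+\|f-g_A\|\le C_3m\max_{z'\in B\setminus A}(1+|r_{z'}(g_A)|).$$
Hence the *long list*
$$W(A):=\{z\in S\setminus A:1+|r_z(g_A)|\ge t/(C_3m)\}$$
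meets $B\setminus A$. By (5) and (6) we have $V_{S\setminus A}\le CN$, and so $\sum_{z\in S\setminus A}(1+|r_z(g_A)|)^2\le CN$. It follows that $|W(A)|\le Cm^2w$.

Now start with $A:=B\setminus J$, and add the remaining $u:=|B\cap J|$ points to $A$ one at a time, in two stages.

In the first stage, add a point of $(B\setminus A)\cap J(g_A)$ as long as one exists. When this stage ends, $|r_z(g_A)|<at$ for all $z\in B\setminus A$. Lemma 3(ii) then gives $2\mu\|f-g_A\|^2\le u\cdot2c_3at\cdot7t$. By the choice of $a$,
$$\|f-g_A\|^2\le ut^2/8. \tag{11}$$

In the second stage, initialize $v:=g_A$ and repeat the following until $A=B$.

- If $J(v)$ meets $B\setminus A$, add a point of the intersection to $A$ and leave $v$ unchanged.
- Otherwise, add a point $z=(x,y)$ of $(B\setminus A)\cap W(A)$. It satisfies $|r_z(v)|<at\le t/2$, so $|f(x)-v(x)|\ge t/2$. Replace $v$ by the metric projection onto $\mathcal C$ of $v\pm\frac t2\Phi(x)$, with the sign from (8).

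Because $f\in\mathcal C$, each step of the latter type lowers $\|f-v\|^2$ by at least $t^2/4$. By (11), a long list is therefore used at most $u/2$ times.

For each of the $u$ steps, record its type, the sign if there is one, and the position of the added point in the current list. Each list is determined by $S$, $B\setminus J$ and the preceding entries of the record, together with the type of the step. So $B\setminus J$ and the record determine $B$. There are at most $(Cm^2w^{1/2})^u$ records of length $u$. By (10), the number of critical sets is at most
$$\sum_{u=0}^m\frac{(\nu+Cm)^{m-u}}{(m-u)!}\,(Cm^2w^{1/2})^u\le\frac{(\nu+Cm+Cm^3w^{1/2})^m}{m!}.$$
As $m^3\le w^{1/4}$, this is the assertion. $\square$

Write $f_{n,\mu}:=f_{S_n,\mu}$ and $r_i:=r_{Z_i}$. For $N\le n\le 2N$, let $G_n$ be the event $\sum_{i\le n}l(Y_i)\le KN$. On $G_n$ we have $V_{S_n,\mu}\le KN$, and hence
$$\mu\|f_{n,\mu}\|^2\le KN,\qquad\sum_{i\le n}(1+|r_i(f_{n,\mu})|)^p\le CN. \tag{12}$$
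Put $\pi_{N,j}:=1$ for $p\le2$. For $p>2$, put
$$\pi_{N,j}:=\sup_{N\le n\le3N,\ \mu\ge\kappa\mu_N}\mathbb P\Bigl(\max_{i\le n}|r_i(f_{n,\mu})|\ge t/2\Bigr).$$

**Lemma 12.** *For $\beta\ge2$, let $\Omega_{N,j}$ be the event that, for some $n\in[N,2N]$ and some $\mu\ge\kappa\mu_N$, the event $G_n$ occurs and*
$$N\,\mathrm P\bigl(2t<|r(f_{n,\mu})|<5t\bigr)>\beta C_*\bigl(\#\{i\le n:|r_i(f_{n,\mu})|\ge bt/2\}+m+w^{3/4}\bigr). \tag{13}$$
*Then $\mathbb P(\Omega_{N,j})\le Cw^3\beta^{-m}\pi_{N,j}$.*

**Proof.** By Lemma 3(iii), condition (13) is open in $\mu$. The events below are thus determined by countably many values of $\mu$.

*Fixed $n$ and $\mu$.* Let
$$\xi:=\mathrm P(t\le|r(f_{n,\mu})|\le6t),\qquad\hat\nu:=\#\{i\le n:|r_i(f_{n,\mu})|\ge bt\}.$$
Let $\Omega'(n,\mu)$ be the event that $G_n$ occurs and $N\xi>\beta C_*(\hat\nu+m+w^{3/4})$.

The expectation $\mathbb E[\xi^m;G_n,\hat\nu=\nu]$ is at most the probability that the last $m$ points of $S_{n+m}$ form a critical set. By exchangeability, this probability equals the expected number of critical sets divided by $\binom{n+m}m\ge N^m/m!$. Lemma 11 therefore gives
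$$\mathbb E[\xi^m;G_n,\hat\nu=\nu]\le\pi_{N,j}\,[C_*(\nu+m+w^{3/4})/N]^m .$$
On $G_n$ we have $\hat\nu\le Cw$ by (12). Markov's inequality and summation over $\nu$ yield
$$\mathbb P(\Omega'(n,\mu))\le Cw\beta^{-m}\pi_{N,j}. \tag{14}$$

*Discretizing $\mu$.* On $G_n$, Lemma 3(iii) and (12) give
$$\|f_{n,\mu}-f_{n,\mu'}\|\le2\sqrt{KN}\,|\mu^{-1/2}-\mu'^{-1/2}|.$$
By (5), we can split $[\kappa\mu_N,\infty)$ into at most $Cw$ deterministic intervals on each of which this bound is at most $bt/4$. Fix one such interval $I$ and a point $\mu'\in I$.

*Discretizing $n$.* Let $\mathcal E_n$ be the $\sigma$-algebra of events invariant under permutations of $Z_1,\dots,Z_n$. Conditioning on $\mathcal E_n$ amounts to averaging over these permutations. For vectors $\zeta_1,\dots,\zeta_n\in H$ and a uniformly random subset $U\subset\{1,\dots,n\}$ of size $d$, expanding the square gives
$$\mathbb E\Bigl\|\sum_{i\in U}\zeta_i\Bigr\|^2\le\frac dn\Bigl(\sum_{i\le n}\|\zeta_i\|^2+\Bigl\|\sum_{i\le n}\zeta_i\Bigr\|^2\Bigr).$$
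Take $\zeta_i:=\alpha_i\Phi(X_i)$, with the coefficients of $f_{n,\mu'}$ from Lemma 3. On $G_n$, (12) and Lemma 2(i) give
$$\Bigl\|\sum_i\zeta_i\Bigr\|^2\le4KN\mu',\qquad\sum_i\|\zeta_i\|^2\le CN\max_i(1+|r_i(f_{n,\mu'})|)^{p-2}\le CN\mu_N .$$
By Lemma 3(ii), it follows that for $N\le n'\le n$,
$$\mathbb E\bigl[\|f_{n,\mu'}-f_{n',\mu'}\|^2\bigm|\mathcal E_n\bigr]\le C(n-n')/\mu_N\qquad\text{on }G_n .$$
Choose a grid $\Gamma$ of integers in $[N,2N]$ such that every $n$ in the block has an $n'\in\Gamma$ with $0\le n-n'\le c\mu_Nt^2$. For a small constant $c$, Markov's inequality gives
$$\mathbb P\bigl(\|f_{n,\mu'}-f_{n',\mu'}\|\le bt/4\bigm|\mathcal E_n\bigr)\ge1/2\qquad\text{on }G_n. \tag{15}$$
By (5), we can arrange that $|\Gamma|\le Cw$.

Let $E_n$ be the event that $n$ is the *largest* index in $[N,2N]$ for which $G_n$ occurs and (13) holds with some $\mu\in I$. These events are disjoint, and $E_n\in\mathcal E_n$. Suppose that $E_n$ and the event in (15) both occur. Then $\|f_{n,\mu}-f_{n',\mu'}\|\le bt/2$ and $G_{n'}$ occurs, so (13) implies $\Omega'(n',\mu')$. Consequently,
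$$\sum_n\mathbb P(E_n)\le2\sum_{n'\in\Gamma}\mathbb P(\Omega'(n',\mu')).$$
Now apply (14) and sum over the intervals $I$. $\square$

**Lemma 13.** *Let $p>2$ and $q:=p+4/(p-2)$. Then $\sum_N\pi_{N,j}\le C2^{qj}$, where $N$ runs through powers of two.*

**Proof.** Let $\tau:=2^{-j}$, so that $t=\tau N^{1/p}$. Put
$$\lambda^{(N)}:=\kappa N^{-2/p}/3,\qquad f^N:=f_{\mathrm P,\lambda^{(N)}},\qquad\eta_N:=N^{-1/p}\|f^N\| .$$
The minimal regularized risks $A_N:=\mathcal R(f^N)+\lambda^{(N)}\|f^N\|^2$ lie in $[0,\mathcal R(0)]$ and satisfy
$$A_N-A_{2N}\ge(\lambda^{(N)}-\lambda^{(2N)})\|f^N\|^2=c\eta_N^2 .$$
Hence $\sum_N\eta_N^2<\infty$. From $\mathcal R(f^N)\le\mathcal R(0)$ we also get $\mathbb E|f^N(X)|^p\le C$.

Let $h$ be the function from Theorem 4 for $\lambda^{(N)}$, and put $\zeta:=N^{1/p-1}h\Phi$. By Lemma 2(i),
$$\|\zeta(x,y)\|\le C\bigl(N^{-1/p}(1+|y|+|f^N(x)|)\bigr)^{p-1}.$$
For $N\le n\le3N$ and $\mu\ge\kappa\mu_N$ we have $\mu/n\ge\lambda^{(N)}$. Lemma 3(iii) and Theorem 4 therefore give
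$$N^{-1/p}\|f_{n,\mu}\|\le\eta_N+C\Bigl\|\sum_{i\le n}(\zeta(Z_i)-\mathbb E\zeta)\Bigr\| .$$
Split $\zeta=\zeta'+\zeta''$, where $\zeta':=\zeta\mathbf 1_{\{|y|^p>N\}}$. Rosenthal's inequality in Hilbert spaces (Pinelis [10], Theorem 4.1) gives
$$\mathbb E\Bigl\|\sum_{i\le n}(\zeta''(Z_i)-\mathbb E\zeta'')\Bigr\|^q\le C\bigl[(n\mathbb E\|\zeta''\|^2)^{q/2}+n\mathbb E\|\zeta''\|^q\bigr].$$
A residual of size at least $t/2$ requires $\max_i|Y_i|\ge t/4$ or $\|f_{n,\mu}\|\ge t/4$. Markov's inequality thus shows that
$$\pi_{N,j}\le3N\,\mathrm P\bigl(|Y|^p\ge(\tau/4)^pN\bigr)+C\tau^{-q}\bigl[\eta_N^2+N\mathbb E\|\zeta'\|+(N\mathbb E\|\zeta''\|^2)^{q/2}+N\mathbb E\|\zeta''\|^q\bigr].$$
The first term sums over $N$ to at most $C\tau^{-p}\le C\tau^{-q}$. It remains to show that the bracket is summable.

Since $\|f^N\|_\infty\le CN^{1/p}$,
$$\sum_NN\mathbb E\|\zeta'\|\le C\,\mathbb E\Bigl[|Y|^{p-1}\sum_{N<|Y|^p}N^{1/p}\Bigr]\le C|\mathrm P|_p .$$
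For $s\in\{2,q\}$, let $s':=s(p-1)>p$. Then
$$N\mathbb E\|\zeta''\|^s\le CN^{1-s'/p}\,\mathbb E\bigl[(1+|Y|)^{s'};|Y|^p\le N\bigr]+C\eta_N^{s'-p}.$$
The first term on the right sums over $N$ to at most $C\mathbb E(1+|Y|)^p$. The second contributes $\eta_N^{q(p-2)/2}$ and $\eta_N^{q(p-1)-p}$ to the bracket. Both exponents are at least $2$, so these terms are summable as well. $\square$

**Proof of Theorem 5.** Take $\beta:=e^{4/c_0}$. We first show that, in the cases where almost sure convergence is claimed,
$$\sum_N\sum_j\mathbb P(\Omega_{N,j})<\infty. \tag{16}$$
For $p<2$ we have $m\ge N^{(2-p)/4}$ and $w\le N$, and there are at most $\log_2N$ values of $j$. So (16) follows from Lemma 12.

For $p>2$ we have $w=2^{pj}$. Lemmas 12 and 13 bound the sum by $C\sum_j2^{(3p+q)j}\beta^{-\lfloor c_02^{j(p-2)}\rfloor}$, which is finite.

For $p=2$ we have $m\ge(c_0\mu_N+w^{1/12})/2-1$, and so Lemma 12 and (5) give
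$$\mathbb P(\Omega_{N,j})\le Ce^{-2\mu_N}w^{-1}\le Ce^{-2\mu_N}4^{-j}. \tag{17}$$
If $\mu_N=\log\log N$, this implies (16), because $N$ runs through powers of two.

Now fix $j_1\ge j_0$ and $T\ge t_0$. Let $\Omega_N$ be the union of the $\Omega_{N,j}$ over all $j\ge j_1$ with $t_{N,j}\ge T$. By the strong law of large numbers and Lemma 10(i), almost surely the following holds for all large $N$: for every $n\in[N,2N]$, the event $G_n$ occurs and $\sup_\lambda\|\hat f_{n,\lambda}\|\le t_{N,j_1}$.

Consider such an $N$ and suppose that $\Omega_N$ does not occur. Let $f=\hat f_{n,\lambda}$ with $n\in[N,2N]$ and $\lambda\in[\lambda_n,\bar\lambda_n]$. If $|r_z(f)|>4t_{N,j_1}$, then $|y|\ge|r_z(f)|/2$. The remaining range $[4T,4t_{N,j_1}]$ is covered by the intervals $(2t_{N,j},5t_{N,j})$ with $j$ as above. Since (13) fails for each of them,
$$\mathcal T_{\mathrm P}(f,4T)\le2^p\mathcal T_{\mathrm P}(0,t_{N,j_1})+C\sum_j\Bigl(\frac{t^p}N\#\{i\le n:|r_i(f)|\ge bt/2\}+\frac mw+w^{-1/4}\Bigr).$$
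Here $w^{-1/4}\le2^{-j/2}$. Moreover, $m/w\le2^{-j}$ for $p\ge2$, and $m/w\le2t^{(p-2)/2}$ for $p<2$. Summing geometric series, we arrive at
$$\mathcal T_{\mathrm P}(f,4T)\le2^p\mathcal T_{\mathrm P}(0,t_{N,j_1})+C\bigl(\mathcal T_{\mathrm D_n}(f,bT/2)+2^{-j_1/2}+\mathbf 1_{\{p<2\}}T^{(p-2)/2}\bigr). \tag{18}$$
The first term tends to zero as $N\to\infty$, because $|\mathrm P|_p<\infty$.

If (16) holds, then almost surely only finitely many $\Omega_N$ occur. Combine (18) with (4) and Lemma 10(ii), and let $n\to\infty$. Then let $T\to\infty$ and $j_1\to\infty$, using Lemma 10(iii). This gives $\limsup_n\sup_\lambda\mathcal R(\hat f_{n,\lambda})\le\mathcal R^*$ almost surely.

In the remaining case $p=2$ and $\mu_N=1$, inequality (17) gives $\mathbb P(\Omega_N)\le C4^{-j_1}$ for all $N$. The same estimates therefore hold on each late block outside an event of arbitrarily small probability, which proves convergence in probability. $\square$

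**Proof of Corollary 6.** Let $\mu:=n\lambda_n$, which is bounded away from zero, and let $g_n:=f_{S_{n+1},\mu}$. Since $p\le2$, Lemmas 3(ii) and 2(i) give a constant $C_4$ with
$$|r_z(f_{S_{n+1}\setminus\{z\},\mu})|\le C_4(1+|r_z(g_n)|),\qquad z\in S_{n+1}.$$
By exchangeability, for $T\ge1$,
$$\mathbb E\,\mathcal T_{\mathrm P}(\hat f_{n,\lambda_n},2C_4T)\le(2C_4)^p\,\mathbb E\,\mathcal T_{\mathrm D_{n+1}}(g_n,T).$$
The variables on the right are dominated by the uniformly integrable sequence $C(1+\mathbb E_{\mathrm D_{n+1}}|Y|^p)$. Apply Lemma 10(iii), with the parameters $n\lambda_n/(n+1)$, and the reverse Fatou lemma. They show that the right side tends to zero when first $n\to\infty$ and then $T\to\infty$. In the same way, Lemma 10(ii) gives $\limsup_n\mathbb E\,\mathcal R^M(\hat f_{n,\lambda_n})\le\mathcal R^*$. The assertion follows from (4). $\square$

**Proof of Theorem 7.** *The subsequence.* Let $\varepsilon_j:=2^{-j-3}$ for $j\ge1$. Given an integer $n_j\ge\varepsilon_j^{-2}$, put
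$$d_j:=\begin{cases}1,&p\ge2,\\ \lceil\varepsilon_j^2n_j\rceil,&p<2,\end{cases}\qquad\delta_j:=\Bigl(\frac{\lambda_{n_j}d_j}{\varepsilon_j}\Bigr)^{1/2},\qquad\rho_j:=\frac{d_j\varepsilon_j}{n_j}\Bigl(\frac{\varepsilon_j}{\delta_j}\Bigr)^p .$$
Up to a positive factor depending only on $j$ and $p$, the number $\rho_j$ is at least $(n_j\lambda_{n_j}^{p/2})^{-1}$ for $p\ge2$, and at least $(n_j\lambda_{n_j})^{-p/2}$ for $p<2$. By assumption, we can therefore choose $n_1<n_2<\cdots$ with $\rho_j\ge j$. Since $d_j\le2\varepsilon_j^2n_j$, this also gives $(\varepsilon_j/\delta_j)^p\ge j$.

*The distribution.* Choose a sequence of distinct points of $\mathcal X$ converging to a point $x_\infty$ outside the sequence. Let $A$ be the closed set formed by the sequence and $x_\infty$. Group the sequence into pairs $(s,s')$. To each level $j$ assign $d_j$ *positive* and $d_j$ *negative* pairs.

For a pair of level $j$, set
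$$\mathrm P_X(\{s\}):=\varepsilon_j/d_j,\qquad\mathrm P_X(\{s'\}):=\varepsilon_j/n_j .$$
These masses sum to at most $1/2$, and the rest is placed on $x_\infty$. With $y_0:=r_0+1$, let $Y:=y_0$ on positive pairs, $Y:=-y_0$ on negative pairs and $Y:=0$ elsewhere. The resulting $\mathrm P$ is simple.

*The kernel.* For $s\in A\setminus\{x_\infty\}$, choose continuous functions $\varphi_s:\mathcal X\to[0,1]$ with pairwise disjoint supports, such that $\varphi_s(s)=1$ and $\varphi_s$ vanishes on the rest of $A$. For a pair of level $j$, put
$$\psi:=\delta_j\varphi_s+\varepsilon_j\varphi_{s'},\qquad\psi':=\varepsilon_j\varphi_{s'} .$$
Define
$$k(x,x'):=1+\sum_{\text{pairs}}\bigl(\psi(x)\psi(x')+\psi'(x)\psi'(x')\bigr)+\operatorname{dist}(x,A)\operatorname{dist}(x',A)\,e^{-|x-x'|^2}.$$
The series converges uniformly, because the supports are disjoint and $\delta_j\le\varepsilon_j\to0$. So $k$ is continuous.

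Its RKHS contains the constants, all $\varphi_s$, and all products of $\operatorname{dist}(\cdot,A)$ with elements of the Gaussian RKHS. Suppose that a finite signed measure annihilates these functions. It is concentrated on $A$, because the Gaussian kernel is universal. It then vanishes at every $s\in A\setminus\{x_\infty\}$, and finally at $x_\infty$. By the Hahn–Banach theorem, $k$ is universal.

*The estimator.* Almost surely all inputs lie in $A$. For sample size $n_j$, the estimator therefore has the form
$$\hat f=u_0+\sum_{\text{pairs}}(u\psi+u'\psi').$$
Its coefficients minimize the empirical risk plus $\lambda_{n_j}$ times the sum of their squares.

Call a pair of level $j$ *exposed* if $s$ occurs $n_s\ge n_j\varepsilon_j/(2d_j)$ times in the sample and $s'$ does not occur. We have $\mathbb En_s\ge1/(2\varepsilon_j)$. Chebyshev's inequality and a union bound show that a given pair fails to be exposed with probability at most $9\varepsilon_j$. By Markov's inequality, with probability tending to one, at least half of the pairs of each sign at level $j$ are exposed.

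With probability tending to one, $x_\infty$ also occurs at least $n_j/4$ times. Comparison with the zero function then gives $l(-u_0)\le4\max_\pm l(\pm y_0)$, and so $|u_0|\le C$.

Assume that these events occur and that $u_0\le0$. If $u_0>0$, the same argument applies to the negative pairs. For an exposed positive pair, optimality gives $u'=0$ and
$$2n_j\lambda_{n_j}u=n_s\delta_j\alpha\qquad\text{for some }\alpha\in\partial l(y_0-u_0-\delta_ju).$$
If $\delta_ju<1$, then $\alpha\ge c_1$ by Lemma 2(i), and hence $\delta_ju\ge c_1/4$. In either case,
$$\hat f(s')=u_0+\varepsilon_ju\ge\min\{1,c_1/4\}\,\varepsilon_j/\delta_j-C .$$
These points $s'$ have total mass at least $d_j\varepsilon_j/(2n_j)$. For large $j$ we conclude that $\mathcal R(\hat f)\ge c\rho_j\ge cj$. $\square$

**Proof of Corollary 8.** Universal kernels on $\mathcal X$ are bounded, have separable RKHSs and satisfy (3). So Theorem 5 shows that (i) implies (ii), with strong consistency when $p\ne2$. Clearly (ii) implies (iii).

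By Theorem 7, (iii) implies the second condition in (2). Suppose that the first one fails, so that $\lambda_n\ge\lambda_0>0$ along a subsequence. Fix a universal kernel. Whenever $|Y|=y_0=r_0+1$, we have $\|\hat f_{n,\lambda_n}\|^2\le\max_\pm l(\pm y_0)/\lambda_0$ along this subsequence. By continuity of $\Phi$, there are $x\ne x'$ such that every $f$ obeying this bound satisfies $|f(x)-f(x')|\le2$.

Let $\mathrm P$ be uniform on the two points $(x,y_0)$ and $(x',-y_0)$. One of the two residuals has modulus at least $r_0$. The risk thus stays above $c_1/2$ along the subsequence, which contradicts (iii). $\square$
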